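\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Theta series and spectral gaps]
{On theta series, Kloosterman sums, and spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the effective form of property $(\tau)$ that Gorodnik
and Nevo established for forms of $\SL_2$ over $\Q$. The proof gives the decay
exponent $1/4$ for every form, including the split one, where their exponent is
$1/16$, and the constant is absolute. It rests on the transformation law of
theta series and on Parseval's identity for Kloosterman sums. It does not use
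the circle method, Weil's bound, the Jacquet--Langlands correspondence, or the
spectral theory of Eisenstein series.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

\subsection{Introduction}
Let $\pi$ be a unitary representation of a locally compact group, and let
$\beta$ be a probability measure on the group. The averaging operator
$\pi(\beta)=\int\pi(g)\,d\beta(g)$ has norm at most one. The rate at which this
norm decays as $\beta$ spreads out measures the spectral gap of $\pi$.

We study this rate in the following arithmetic setting. Let $\sf D$ be a
quaternion algebra over $\Q$, possibly the matrix algebra, with reduced norm
$N$. Fix an order $\Lambda\subset{\sf D}(\Q)$ and put
$$
{\sf G}:=\{x\in{\sf D}:\,N(x)=1\},\qquad G_\infty:={\sf G}(\R),\qquad
G_p:={\sf G}(\Q_p).
$$
Throughout, $\sf G$ is isotropic over $\R$ and over $\Q_p$, and the group
$U_p:={\sf G}(\Z_p)$ defined by $\Lambda$ is a hyperspecial maximal compact
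subgroup of $G_p$. For $\ell\in\N$ coprime to $p$, let
$$
\Gamma_{p,\ell}:={\sf G}(\Q)\cap\big(1+\ell\Lambda[p^{-1}]\big),\qquad
X_{p,\ell}:=(G_\infty\times G_p)/\Gamma_{p,\ell},
$$
and let $\rho_{p,\ell}$ be the representation of $G_p$ on the space
$L^2_0(X_{p,\ell})$ of square-integrable functions of mean zero. The closure of
the union of the supports of all the $\rho_{p,\ell}$ in the unitary dual is
denoted by $\widehat G_p^{{\rm aut},0}$. Let $m_p$ be the Haar measure on $G_p$
with $m_p(U_p)=1$, and let $\|\cdot\|_p$ be the $p$-adic norm defined by
$\Lambda$. For $h\ge1$, we write $\beta_h$ for the uniform probability measure on
$$
B_h:=\{g\in G_p:\,\|g\|_p\le h\}.
$$

Property $(\tau)$ says that the representations $\rho_{p,\ell}$ have a spectral
gap which is uniform in $\ell$. Results of this kind begin with Selberg
\cite{S65}, and Clozel \cite{Cl} settled the general case. For forms of $\SL_2$,
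the usual route is to pass to $\mathrm{GL}_2$ by the Jacquet--Langlands
correspondence \cite{JL} and then apply a bound towards the Ramanujan
conjecture, such as those of Gelbart--Jacquet \cite{GJ} or Kim--Sarnak \cite{KS}.

Gorodnik and Nevo \cite{GN} found a different route, through the distribution of
rational points on $\sf G$. Their work culminates in the estimate
\cite[Theorems 1.5 and 6.1]{GN}
\begin{equation}\label{eq:GN}
\|\rho_{p,\ell}(\beta_h)\|\ll_{p,\ell} m_p(B_h)^{-\kappa},
\end{equation}
together with the corresponding estimate on $\widehat G_p^{{\rm aut},0}$. Here
$\kappa=1/4$ when $\sf G$ is anisotropic over $\Q$, and $\kappa=1/16$ otherwise.
Our aim is a short and direct proof of this theorem.

\subsection{Property $(\tau)$ for forms of $\SL_2$}
We obtain \eqref{eq:GN} in a somewhat stronger form.

\begin{thm}\label{th:main}
For every $\ell$ coprime to $p$ and every $h\ge1$,
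$$
\|\rho_{p,\ell}(\beta_h)\|\le 4\,m_p(B_h)^{-1/4}.
$$
The same bound holds for $\|\pi(\beta_h)\|$ for every
$\pi\in\widehat G_p^{{\rm aut},0}$.
\end{thm}

The exponent $25/64-\epsilon$ is available from \cite{JL} and \cite{KS}, so the
interest of Theorem \ref{th:main} lies in its proof. As in \cite{GN}, the
arithmetic input is a count of integral points on the quadrics $N(x)=n$. The
following case is all that we need.

\begin{thm}\label{th:count}
Let $\ell\in\N$, $\xi\in\Lambda$, and let $v\in C_c^\infty(G_\infty)$ have
integral zero. Then for all $n\in\N$ and $\epsilon>0$,
$$
\sum_{x\in\xi+\ell\Lambda,\ N(x)=n} v(x/\sqrt n)\ll_{v,\ell,\epsilon}
n^{3/4+\epsilon}.
$$
\end{thm}

Estimates of this strength are due to Heath-Brown \cite{HB}, and congruence
conditions are added to his method in \cite[Theorem 6.2]{GN}. We prove Theorem
\ref{th:count} independently of both papers. The argument differs from that of
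\cite{GN} at three points.

\begin{itemize}
\item Because $v$ has integral zero, the sum is a Fourier coefficient of a
\emph{bounded} theta series. There is no main term, and hence there are no local
densities or Tamagawa measures to compute.

\item Fourier coefficients of bounded automorphic functions can be estimated by
Cauchy--Schwarz at an auxiliary level $q\asymp\sqrt n$. The Kloosterman sums that
occur then have moduli $qr$ with $q,r\ll\sqrt n$, and Parseval's identity gives
square-root cancellation on average. This replaces the circle method, with its
oscillatory integrals and its use of Weil's bound.

\item A diagonal matrix coefficient of $\rho_{p,\ell}$ is a count with one fixed
weight, and a dense set of such coefficients controls the operator norm, whatever
the implied constants. So we need no uniformity in the cusps, which is where the
exponent $1/16$ arises in \cite{GN}. Nor do we need to separate the discrete
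spectrum from the continuous one, or to classify the unitary dual.
\end{itemize}

The individual devices have earlier sources. The plan of deducing the spectral
gap from Theorem \ref{th:count}, and the test functions of Section
\ref{sec:gap}, come from \cite{GN}. Attaching theta series to quaternion
algebras is classical; see Shimizu \cite{Sh}, Lubotzky--Phillips--Sarnak
\cite{LPS} for spectral gaps in the definite case, and Getz \cite{Ge} for smooth
counts on quadrics. Raising the level and averaging over it is Iwaniec's idea
\cite{I87}. He also showed that Selberg's $3/16$ theorem can be proved without
Weil's bound \cite{I89} (see the survey \cite{Sa}). Section \ref{sec:fourier}
should be regarded as a version of his method for arbitrary bounded functions.
Lemma \ref{l:power} is the power trick of Cowling, Haagerup and Howe \cite{CHH}.
What we contribute is the combination of these ideas into a short proof which
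treats all forms of $\SL_2$ and the whole of $L^2_0$ at once.

\subsection{Organisation of the paper}
Section \ref{sec:basic} fixes notation and states the standard facts that we
quote. Section \ref{sec:fourier} bounds Fourier coefficients on congruence
quotients of $\SL_2(\R)$. We apply this bound to theta series in Section
\ref{sec:count}, obtaining Theorem \ref{th:count}, and we deduce Theorem
\ref{th:main} in Section \ref{sec:gap}.

\section{Basic notation}\label{sec:basic}

We write $e(t)=e^{2\pi it}$, and $\tau(r)$ for the number of divisors of $r$. A
bar over a residue class denotes its inverse. Implied constants may depend on
$\sf D$ and $\Lambda$.

Let $H:=\SL_2(\R)$, $K:=\mathrm{SO}(2)$, and
$$
u_t:=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
a_y:=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
\sigma_c:=\begin{pmatrix}0&-1/c\\c&0\end{pmatrix}.
$$
For $g=u_ta_yk$ with $k\in K$, we put $y(g):=y$. We use the Haar measure
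$dg=y^{-2}\,dt\,dy\,dk$, where $K$ has mass one. Let $Z:=\{u_t:\,t\in\Z\}$, and
let $\Gamma(M)$, $\Gamma_1(M)=Z\,\Gamma(M)$ and $\Gamma_0(M)$ be the usual
congruence subgroups of $\SL_2(\Z)$.

We quote three structural facts, none of which involves an estimate.

\smallskip
\emph{Strong approximation.} Since $\sf G$ is simply connected and $G_\infty$ is
not compact, $\Gamma_{p,\ell}$ is dense in $G_p$ \cite[Theorem 7.12]{PR}. Hence
\begin{equation}\label{eq:strong}
G_\infty\times G_p=(G_\infty\times U_p)\,\Gamma_{p,\ell}.
\end{equation}

\emph{Hecke relations.} We may identify ${\sf D}(\Q_p)$ with
$\mathrm{M}_2(\Q_p)$ so that $U_p=\SL_2(\Z_p)$. This group spans the maximal
order $\mathrm{M}_2(\Z_p)$, which therefore equals $\Lambda\otimes\Z_p$. The sets
$B_{p^s}$ are symmetric and $U_p$-bi-invariant. The map $g\mapsto p^sg\Z_p^2$
identifies $B_{p^s}/U_p$ with the set of sublattices of $\Z_p^2$ of index
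$p^{2s}$. Thus $m_p(B_{p^s})=1+p+\dots+p^{2s}$, and $1_{B_{p^s}}$ is the Hecke
operator $T(p^{2s})$. For $T_s:=p^{-s}1_{B_{p^s}}$, the classical relations
\cite[Theorem 3.24]{Shm} read
\begin{equation}\label{eq:hecke}
T_i*T_j=\sum_{k=|i-j|}^{i+j}T_k\qquad(i,j\ge0).
\end{equation}

\emph{Theta series.} Let $\cS$ be the Schwartz space of
${\sf D}(\R)\simeq\mathrm{M}_2(\R)$. Let $\cS_f$ be the span of the
characteristic functions of cosets of full lattices in ${\sf D}(\Q)$. The Weil
representation $\omega$ is a smooth representation of $H$ on $\cS$ satisfying
\begin{equation}\label{eq:weil}
\omega(u_ta_y)\Phi(x)=y\,e(tN(x))\,\Phi(y^{1/2}x),\qquad
\omega(\sigma_c)\Phi(0)=c^{-2}\int_{{\sf D}(\R)}\Phi(x)\,dx,
\end{equation}
for a suitably normalized Lebesgue measure $dx$. For $\varphi\in\cS_f$ and
$\Phi\in\cS$, set
$$
\Theta_{\varphi,\Phi}(g):=\sum_{x\in{\sf D}(\Q)}\varphi(x)\,\omega(g)\Phi(x),
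\qquad g\in H.
$$
The transformation law of theta series states that there is a right action
$\varphi\mapsto\varphi^\gamma$ of $\SL_2(\Z)$ on $\cS_f$, in which each $\varphi$
is fixed by some $\Gamma(M)$, such that
\begin{equation}\label{eq:theta}
\Theta_{\varphi,\Phi}(\gamma g)=\Theta_{\varphi^\gamma,\Phi}(g)\qquad
(\gamma\in\SL_2(\Z),\ g\in H).
\end{equation}
This is a consequence of the Poisson summation formula. See
\cite[Proposition 1.3]{JL} for the local representations and
\cite[Th\'eor\`eme 6]{We} for \eqref{eq:theta}, or \cite[\S1]{Shn} for a
treatment without adeles.

\section{Upper bounds for Fourier coefficients}\label{sec:fourier}

Fix $M\ge3$. For a function $F$ on $\Gamma_1(M)\backslash H$ and $n\in\N$, define
$$
W_{F,n}(g):=\int_0^1F(u_tg)\,e(-nt)\,dt,
$$
so that $W_{F,n}(u_tg)=e(nt)W_{F,n}(g)$. This section is devoted to the following
bound.

\begin{thm}\label{th:fourier}
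Let $F$ be a smooth function on $\Gamma_1(M)\backslash H$. Suppose that $YF$ is
bounded for every left-invariant differential operator $Y$ of order at most
three. Then
$$
W_{F,n}(a_{1/n})\ll_{F,\epsilon}n^{-1/4+\epsilon}\quad\text{for all }\epsilon>0.
$$
\end{thm}

The proof will lead to the Kloosterman sums
$$
S_c(b):=\sum_{d}e\big(b(d+\bar d)/c\big),
$$
where $d$ runs over the units modulo $c$ which are congruent to $1$ modulo
$(c,M)$. We first estimate these on average over moduli that factor.

\begin{lem}\label{l:kloost}
For $n\in\N$, $R\ge1$ and $\epsilon>0$,
$$
\sum_{q,r\le R,\ (q,r)=1}\frac{|S_{qr}(n)|}{qr}\ll_\epsilon R\,(nR)^\epsilon.
$$
\end{lem}

\begin{proof}
Suppose that units $d,d'$ modulo $r$ satisfy $d+\bar d\equiv d'+\bar d'$.
Multiplying by $d$, we find that $x:=d\bar d'-1$ and $y:=dd'-1$ satisfy
$xy\equiv0\pmod r$. This congruence has $\sum_{x\bmod r}(x,r)\le r\tau(r)$
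solutions. Each solution determines $d^2$, and a unit has at most $\tau(r)$
square roots, so each solution comes from at most $\tau(r)$ pairs $(d,d')$. By
Parseval's identity,
\begin{equation}\label{eq:parseval}
\sum_{b\bmod r}|S_r(b)|^2\le r^2\tau(r)^2.
\end{equation}

For coprime $q$ and $r$, the Chinese Remainder Theorem gives
$S_{qr}(n)=S_q(n\bar r)S_r(n\bar q)$. By the inequality $2AB\le A^2+B^2$ and the
symmetry between $q$ and $r$, the sum in the lemma is at most
$$
\sum_{r\le R}r^{-2}\sum_{q\le R,\ (q,r)=1}|S_r(n\bar q)|^2.
$$
In the inner sum, $n\bar q$ takes each value modulo $r$ at most $2R(n,r)/r$
times. So \eqref{eq:parseval} bounds the last expression by
$2R\sum_{r\le R}(n,r)\tau(r)^2/r$. We conclude by the divisor bound and the
inequality $\sum_{r\le R}(n,r)/r\le\tau(n)(1+\log R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fourier}]
Let $\Omega:=\{g\in H:\,1/2<n\,y(g)<2\}$, so that $Z\backslash\Omega$ has volume
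$3n/2$. We first show that every bounded continuous $F$ on
$\Gamma_1(M)\backslash H$ satisfies
\begin{equation}\label{eq:J}
J(F):=\int_{Z\backslash\Omega}|W_{F,n}|\,dg\ll_{M,\epsilon}
\|F\|_\infty\,n^{3/4+\epsilon}.
\end{equation}

Put $f:=W_{F,n}/|W_{F,n}|$ at the points of $\Omega$ where $W_{F,n}\ne0$, and
$f:=0$ elsewhere. Then $|f|\le1_\Omega$ and $f(u_tg)=e(nt)f(g)$. For a prime $q$,
let $\Delta_q:=\Gamma_1(M)\cap\Gamma_0(q)$ and
$$
P_q(g):=\sum_{\gamma\in Z\backslash\Delta_q}f(\gamma g).
$$
Unfolding gives
$J(F)=\int_{Z\backslash H}F\bar f=\int_{\Delta_q\backslash H}F\bar P_q$. Since
$\Delta_q\backslash H$ has volume $O_M(q)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
J(F)^2\ll_M q\,\|F\|_\infty^2\,\|P_q\|_{L^2(\Delta_q\backslash H)}^2.
\end{equation}

We compute the norm by unfolding once more:
$$
\|P_q\|_2^2=\sum_{\gamma\in Z\backslash\Delta_q}\int_{Z\backslash H}
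f(\gamma g)\overline{f(g)}\,dg.
$$
As $M\ge3$, the only coset with lower left entry zero is $Z$, and it contributes
at most $3n/2$. The other elements of $\Delta_q$ have the form
$$
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}=u_{a/c}\,\sigma_c\,u_{d/c},\qquad
a\equiv\bar d\pmod c.
$$
Their double cosets $Z\gamma Z$ are indexed by a non-zero $c$ divisible by $M$
and by $q$, together with a unit $d$ modulo $c$ such that $d\equiv1\pmod M$. Such
a double coset contributes
$$
\int_Hf(\gamma g)\overline{f(g)}\,dg=e\big(n(d+\bar d)/c\big)\,I(c),\qquad
I(c):=\int_Hf(\sigma_cg)\overline{f(g)}\,dg.
$$
For $g=u_ta_yk$ we have $y(\sigma_cg)=y/(c^2(t^2+y^2))$. If both $g$ and
$\sigma_cg$ lie in $\Omega$, it follows that $c^2(t^2+y^2)<4$, and so
$|t|<2/|c|$ and $|c|<2/y<4n$. Thus $|I(c)|\le6n/|c|$, and only the finitely many
double cosets with $|c|<4n$ contribute, which also justifies the unfolding. The
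sum over $d$ is $S_{|c|}(n)$ or its complex conjugate. Writing $|c|=qr$, we obtain
\begin{equation}\label{eq:P}
\|P_q\|_2^2\ll n\Big(1+\sum_{1\le r<4n/q}\frac{|S_{qr}(n)|}{qr}\Big).
\end{equation}

Now let $q$ range over the primes in $(2\sqrt n,4\sqrt n\,]$. By Chebyshev's
estimate there are $\gg\sqrt n/\log(2n)$ of them. Every $r$ in \eqref{eq:P} is
smaller than $q$, hence coprime to $q$. Lemma \ref{l:kloost} with $R=4\sqrt n$
therefore shows that the sum in \eqref{eq:P} is $O_\epsilon(n^\epsilon)$ for at
least one of these primes. Using that prime in \eqref{eq:CS} proves \eqref{eq:J}.

It remains to pass from the average to a single point. Let
$$
V:=\{u_ta_yk:\,|t|<1/2,\ 1/2<y<2,\ k\in K\}.
$$
Since $|W_{F,n}|$ is left invariant under all $u_t$, we have
$\int_V|W_{F,n}(a_{1/n}g)|\,dg=J(F)/n$. Every smooth function $\Psi$ on $H$
satisfies the Sobolev inequality $|\Psi(1)|\ll\sum_Y\int_V|Y\Psi|\,dg$, where $Y$
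runs over a basis of the left-invariant differential operators of order at most
three. (Multiply by a cutoff and integrate $\partial_1\partial_2\partial_3$ over
an octant in local coordinates.) We apply this to $\Psi(g)=W_{F,n}(a_{1/n}g)$.
Since $YW_{F,n}=W_{YF,n}$, the bound \eqref{eq:J} gives
\[
|W_{F,n}(a_{1/n})|\ll n^{-1}\sum_YJ(YF)\ll_{F,\epsilon}n^{-1/4+\epsilon}.\qedhere
\]
\end{proof}

\section{From Fourier coefficients to counting estimates}\label{sec:count}

To apply Theorem \ref{th:fourier} we need bounded theta series. These come from
the space
$$
\cS_0:=\{\Phi\in\cS:\ \omega(g)\Phi(0)=0\text{ for all }g\in H\}.
$$

\begin{lem}\label{l:bounded}
If $\varphi\in\cS_f$ and $\Phi\in\cS_0$, then $Y\Theta_{\varphi,\Phi}$ is bounded
for every left-invariant differential operator $Y$ on $H$.
\end{lem}

\begin{proof}
We have $Y\Theta_{\varphi,\Phi}=\Theta_{\varphi,\omega(Y)\Phi}$, and
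differentiating the condition that defines $\cS_0$ shows that
$\omega(Y)\Phi\in\cS_0$. So it suffices to bound $\Theta_{\varphi,\Phi}$ itself.
Every element of $H$ can be written as $\gamma u_ta_yk$ with
$\gamma\in\SL_2(\Z)$, $y\ge\sqrt3/2$ and $k\in K$. There are only finitely many
distinct functions $\varphi^\gamma$, so they are uniformly bounded and are
supported on a common lattice $L$. Uniformly in $k$, we have
$|\omega(k)\Phi(x)|\ll|x|^{-5}$, and also $\omega(k)\Phi(0)=0$. By
\eqref{eq:theta} and \eqref{eq:weil},
\[
|\Theta_{\varphi,\Phi}(\gamma u_ta_yk)|\ll
y\sum_{x\in L\setminus\{0\}}|y^{1/2}x|^{-5}\ll1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:count}]
Fix $\psi\in C_c^\infty(0,\infty)$ with $\psi(1)=1$. Define
$\Phi\in C_c^\infty({\sf D}(\R))$ by $\Phi(x)=0$ when $N(x)\le0$, and
$$
\Phi(\lambda g):=\psi(\lambda)v(g)\qquad(\lambda>0,\ g\in G_\infty).
$$
In these coordinates, Lebesgue measure on $\{N>0\}$ is
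$\lambda^3\,d\lambda\,dg$ for a Haar measure $dg$ on $G_\infty$. By
\eqref{eq:weil},
$$
\omega(u_{t'}\sigma_cu_t)\Phi(0)
=c^{-2}\int_0^\infty\psi(\lambda)e(t\lambda^2)\lambda^3\,d\lambda
\int_{G_\infty}v(g)\,dg=0.
$$
The elements $u_{t'}\sigma_cu_t$ are dense in $H$, so $\Phi\in\cS_0$.

Let $\varphi$ be the characteristic function of $\xi+\ell\Lambda$, and let
$F:=\Theta_{\varphi,\Phi}$. By \eqref{eq:theta}, $F$ is left invariant under
$\Gamma(M)$ for some $M\ge3$. It is also left invariant under $Z$, because $N$ is
integral on $\Lambda$. Hence $F$ is a function on $\Gamma_1(M)\backslash H$, and
by Lemma \ref{l:bounded} it satisfies the hypothesis of Theorem \ref{th:fourier}.
Finally, \eqref{eq:weil} gives
$$
W_{F,n}(a_{1/n})=\frac1n\sum_{x\in\xi+\ell\Lambda,\ N(x)=n}v(x/\sqrt n).
$$
The claim now follows from Theorem \ref{th:fourier}. The constant can be taken
independent of $\xi$, since $\Lambda/\ell\Lambda$ is finite.
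\end{proof}

\section{Spectral gap for forms of $\SL_2$}\label{sec:gap}

We begin with a lemma which turns bounds for individual matrix coefficients, with
arbitrary constants, into bounds for operator norms. Put
$\chi_s(z):=\sum_{i=-s}^sz^i$.

\begin{lem}\label{l:power}
Let $\pi$ be a unitary representation of $G_p$, and let $z>1$. Suppose that the
space of $U_p$-invariant vectors has a dense subspace in which each $\phi$
satisfies
$$
|\langle\pi(T_j)\phi,\phi\rangle|\le C_\phi\,z^j\quad\text{for all }j\ge0.
$$
Then $\|\pi(T_s)\|\le\chi_s(z)$ for all $s\ge0$.
\end{lem}

\begin{proof}
By \eqref{eq:hecke}, the $2k$-th convolution power of $T_s$ is a finite sum
$\sum_jc_jT_j$ with $c_j\ge0$. The numbers $\chi_j(z)$ multiply by the same rule
\eqref{eq:hecke}, so $\chi_s(z)^{2k}=\sum_jc_j\chi_j(z)\ge\sum_jc_jz^j$. The
operator $A:=\pi(T_s)$ is self-adjoint. For a unit vector $\phi$ in the given
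subspace, Jensen's inequality for the spectral measure of $\phi$ gives
$$
\|A\phi\|^{2k}\le\langle A^{2k}\phi,\phi\rangle\le C_\phi\sum_jc_jz^j
\le C_\phi\,\chi_s(z)^{2k}.
$$
Taking $2k$-th roots and letting $k\to\infty$, we get $\|A\phi\|\le\chi_s(z)$. By
density this holds for all $U_p$-invariant unit vectors, and $A$ vanishes on
their orthogonal complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $\rho:=\rho_{p,\ell}$. Give $X_{p,\ell}$ the measure induced by
$dg\times m_p$, where $dg$ is a Haar measure on $G_\infty$. For
$w\in C_c^\infty(G_\infty)$ with integral zero, set
$$
\phi_w(g_\infty,g_p):=\sum_{\gamma\in\Gamma_{p,\ell}}
w(g_\infty\gamma)\,1_{U_p}(g_p\gamma).
$$
These functions form a subspace of the $U_p$-invariant vectors in
$L^2_0(X_{p,\ell})$, and we claim that it is dense there. Indeed, let $\phi$ be a
$U_p$-invariant vector orthogonal to all $\phi_w$. On $G_\infty\times U_p$ it is
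a locally integrable function of $g_\infty$ alone. By unfolding, this function is
orthogonal to every $w$ of integral zero, so it is constant. By
\eqref{eq:strong}, $\phi$ is constant on $X_{p,\ell}$, and hence $\phi=0$.

Let $h=p^j$. Since $B_h$ is $U_p$-bi-invariant, $\rho(1_{B_h})\phi_w$ is given by
the same sum as $\phi_w$, with $1_{B_h}$ in place of $1_{U_p}$. Unfolding the
inner product gives
$$
\langle\rho(1_{B_h})\phi_w,\phi_w\rangle
=\sum_{\gamma\in\Gamma_{p,\ell}\cap B_h}v(\gamma),\qquad
v(x):=\int_{G_\infty}w(gx)\overline{w(g)}\,dg.
$$
Here $v\in C_c^\infty(G_\infty)$ has integral zero, and
$$
\Gamma_{p,\ell}\cap B_h=\{x/h:\ x\in h+\ell\Lambda,\ N(x)=h^2\}.
$$
Theorem \ref{th:count} with $n=h^2$ and $\xi=h$ therefore yields
$$
\langle\rho(T_j)\phi_w,\phi_w\rangle\ll_{w,\ell,\epsilon}
p^{-j}\,p^{(3/2+\epsilon)j}=p^{(1/2+\epsilon)j}.
$$
We apply Lemma \ref{l:power} with $z=p^{1/2+\epsilon}$ and then let
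$\epsilon\to0$. This gives
$$
\|\rho(T_s)\|\le\chi_s(p^{1/2})\le\frac{p^{s/2}}{1-p^{-1/2}}\le4p^{s/2}.
$$
For any $h\ge1$ we have $B_h=B_{p^s}$ for some $s\ge0$, and $m_p(B_h)\ge p^{2s}$.
Hence
$$
\|\rho(\beta_h)\|=\frac{p^s\|\rho(T_s)\|}{m_p(B_h)}
\le\frac{4p^{3s/2}}{m_p(B_h)}\le4\,m_p(B_h)^{-1/4}.
$$

Every $\pi\in\widehat G_p^{{\rm aut},0}$ is weakly contained in
$\bigoplus_\ell\rho_{p,\ell}$, so that
$\|\pi(\beta_h)\|\le\sup_\ell\|\rho_{p,\ell}(\beta_h)\|$ by
\cite[Theorem F.4.4]{BHV}. Since our bound does not depend on $\ell$, the second
assertion follows.
\end{proof}

\end{document}
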